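\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bR}{\mathbb R}
\newcommand{\bC}{\mathbb C}
\newcommand{\gA}{\mathfrak A}
\newcommand{\sH}{\mathsf H}
\newcommand{\sP}{\mathsf P}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newcommand{\ba}{\mathbf a}
\newcommand{\bA}{\mathbf A}
\newcommand{\bB}{\mathbf B}
\newcommand{\bW}{\mathbf W}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\fin}{\hfill$\blacksquare$}

\title{Joint observables and the multivariate moment problem\\ for $*$-algebras and their GNS representations}
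\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $a_1,\dots,a_n$ be commuting Hermitian elements of a unital $*$-algebra and let $\omega$ be a state. For $n=1$, Drago and Moretti identified the consistent families of solutions of the moment problems of the deformations $\omega(b^*\cdot b)$ with the POVMs that decompose the GNS operator. They left the case of several observables open. We prove the correspondence for every $n$, under weaker consistency conditions, with necessary and sufficient criteria for existence and uniqueness. We then determine which sets of joint POVMs occur on separable GNS spaces: for every $n\ge2$ they are exactly the metrizable compact convex sets. Two further constructions show that the results are sharp. There are two commuting observables whose joint moment problems are all uniquely solvable, but which have no joint POVM. There is also a measure on the plane which is determinate together with all its polynomial multiples, although the polynomials are not dense in any $L^p$ with $p>1$ and no nonconstant polynomial has a maximally symmetric closure.
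\end{abstract}

\tableofcontents

\section{Introduction}

A Hermitian element $a$ of a $*$-algebra $\gA$ and a state $\omega$ produce numbers $\omega(a^k)$, which one wants to read as the moments of the outcomes of a measurement. In the absence of a $C^*$-norm these numbers need not fix a probability measure, and the GNS operator $\pi_\omega(a)$ need not be essentially selfadjoint.

Drago and Moretti \cite{DM} approached this problem by considering all the deformations $\omega_b=\omega(b^*\cdot b)$ together. Their main theorem \cite[Sec.~5.3]{DM} concerns families of measures, one for each $b$, that solve the respective moment problems and satisfy a parallelogram identity, a homogeneity condition and a continuity condition. These families correspond bijectively to the positive operator-valued measures (POVMs) that decompose $\pi_\omega(a)$. There is always such a family, and it is unique exactly when $\overline{\pi_\omega(a)}$ is maximally symmetric. The joint measurement of several commuting observables is posed as an open issue in \cite[Sec.~6.2]{DM}. It is the subject of this work.

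Our first result, Theorem \ref{T:main}, extends the main theorem of \cite{DM} to any finite number of commuting observables. The continuity condition is dropped, and homogeneity is required only for the scalar $i$. The joint POVM turns out to be unique if and only if its marginals are unique among joint POVMs. This can be tested by polynomial inequalities involving the single function $1+|z|^2$.

The second result is a classification. For $n\geq2$, \emph{every} nonempty metrizable compact convex set is the set of joint POVMs of some state (Theorem \ref{T:univ}). This already happens for the classical Hamburger problem in the plane, whose set of solutions can thus be a segment, a triangle or a Hilbert cube.

Finally, we show that two features of the case $n=1$ are lost for $n=2$, even if the moment problem of every deformation has exactly one solution. Uniqueness of the joint POVM does not force any nonconstant polynomial in the observables to be maximally symmetric (Theorem \ref{T:det}). Moreover, the unique solutions need not be consistent, so that a joint POVM may fail to exist (Theorem \ref{T:incons}).

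\paragraph{Structure of this work.}
Section \ref{S:issues} gives the definitions and discusses earlier work. Section \ref{S:main} proves the correspondence and the criteria. Section \ref{S:set} describes the possible sets of joint POVMs, and Section \ref{S:incons} shows that determinacy does not imply consistency. Section \ref{S:concl} collects conclusions and open issues. The technical statements are proved in the Appendix.

\paragraph{Notation and conventions.}
Scalar products are antilinear in the left entry and $^\dagger$ is the adjoint. POVMs are normalized, and $Q_{\varphi,\psi}=\langle\varphi|Q(\cdot)\psi\rangle$. A measure with all moments is \textbf{determinate} if no other positive measure has the same moments. We put $w(z)=(1+|z|^2)^{1/2}$ and $\|\tau\|_m=\int w^m\,d|\tau|$. Measures are identified with the functionals they define. A functional is \textbf{strictly positive} on a cone if it is positive on its nonzero elements. Compact convex sets are subsets of locally convex spaces.

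\section{Issues in the interpretation of $a_1,\dots,a_n$ as a joint observable}\label{S:issues}

\subsection{Deformations, consistent families, joint POVMs}

Let $\omega$ be a state on a unital $*$-algebra $\gA$, with GNS quadruple $(\sH_\omega,\cD_\omega,\pi_\omega,\psi_\omega)$, and put $\psi_b=\pi_\omega(b)\psi_\omega$. Let $\ba=(a_1,\dots,a_n)$ be commuting Hermitian elements and $A_j=\pi_\omega(a_j)$. A \textbf{solution of the moment problem} for $(\ba,\omega_b)$ is a positive Borel measure $\mu$ on $\bR^n$ such that $\int p\,d\mu=\omega_b(p(\ba))$ for all polynomials $p$.

\begin{definition}
A family $\{\mu_b\}_{b\in\gA}$, where $\mu_b$ solves the moment problem for $(\ba,\omega_b)$, is \textbf{consistent} if
\begin{equation}\label{cons}
\mu_{b+c}+\mu_{b-c}=2\mu_b+2\mu_c,\qquad \mu_{ib}=\mu_b\qquad(b,c\in\gA).
\end{equation}
A POVM $Q$ on $\bR^n$, acting in $\sH_\omega$, is a \textbf{joint POVM} for $(\ba,\omega)$ if each marginal \textbf{decomposes} the corresponding $A_j$, that is,
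\begin{equation}\label{dec}
\langle\varphi|A_j\psi\rangle=\int z_j\,dQ_{\varphi,\psi},\qquad \|A_j\psi\|^2=\int z_j^2\,dQ_{\psi,\psi}\qquad(\varphi\in\sH_\omega,\ \psi\in\cD_\omega).
\end{equation}
The set of joint POVMs is denoted by $\cQ(\ba,\omega)$. It carries the weakest topology for which all the maps $Q\mapsto\int f\,dQ_{\psi,\psi}$, with $f\in C_0(\bR^n)$ and $\psi\in\sH_\omega$, are continuous.\fin
\end{definition}

We use two theorems of Naimark, both recalled in \cite[Sec.~4]{DM}. Every POVM has the form $V^\dagger\sP(\cdot)V$, with $V$ an isometry and $\sP$ a projection-valued measure (PVM). Every symmetric operator is decomposed by some POVM on $\bR$, and by only one if and only if its closure is maximally symmetric.

\subsection{Issue A: existence of a joint POVM}

Recovering an operator-valued measure from scalar measures that obey the parallelogram identity is a classical idea; see Berberian \cite{Ber} and Szafraniec \cite{Sz}. The existence criterion in Theorem \ref{T:main}(c) is also known. It is the complete strong positivity of Powers \cite{Pow} and Schm\"udgen \cite{S87}, and we include its short proof because the uniqueness criterion rests on the same argument.

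Solvability of each scalar problem does not in general give an operator-valued solution \cite{S87,Bis}. One may hope that \emph{unique} solvability does. This is true if all sums of two of the scalar moment sequences are determinate (Bisgaard \cite[Thm.~2]{Bis}). It is also true in our setting for $n=1$ \cite[Sec.~3.2]{DM}. For general operator sequences in one variable the question is raised in \cite[Sec.~3]{CEEZ}. We give a negative answer for GNS representations and $n=2$.

\subsection{Issue B: uniqueness and the set of all solutions}

Determinacy of the marginals \cite{Pet}, or essential selfadjointness of the coordinates \cite[Sec.~3]{PS}, is sufficient for determinacy of a measure on $\bR^n$. Exact criteria for the scalar problem are due to Putinar and Vasilescu \cite{PV}, who extend the moments to all powers of $w^{-2}$, and to Kimsey and Putinar \cite{KP}, who apply M.~Riesz's one-sided approximation to families of integral kernels. Theorem \ref{T:main}(d) uses both ideas, but needs only the first power of $w^{-2}$.

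On the line, determinacy implies essential selfadjointness and density of the polynomials in $L^2$. In the plane the first implication fails by an example of Schm\"udgen \cite{S91}, and the second by examples of Berg and Thill \cite{BT}. These are the closest predecessors of Theorem \ref{T:det}. We know of no earlier example covering all exponents $p>1$, all deformations or all polynomials.

An indeterminate problem on the line has an infinite-dimensional set of solutions, described by the Nevanlinna parametrization. A multivariate substitute is discussed in \cite[Sec.~7]{PS}. Theorem \ref{T:univ} shows that in several variables no restriction on the convex structure survives.

\section{Consistent families of measures and joint POVMs}\label{S:main}

Let $\cX$ be the real span of the operator-valued functions $z\mapsto f(z)|\psi\rangle\langle\psi|$ on $\bR^n$, where $\psi\in\cD_\omega$ and $f$ is real, continuous and of polynomial growth. We order $\cX$ pointwise. Let $\cX_0$ be the subspace obtained from polynomials $f$. It is the tensor product of $\bR[z]$ with the real span of the operators $|\psi\rangle\langle\psi|$, so
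\[
\Omega\big(p\,|\psi\rangle\langle\psi|\big)=\langle\psi|p(\bA)\psi\rangle
\]
defines a linear functional on $\cX_0$.

\begin{theorem}\label{T:main}
Let $\gA$, $\omega$ and $\ba$ be as above, with $n\ge1$.
\begin{itemize}
\item[{\bf (a)}] The formula $\mu_b=Q_{\psi_b,\psi_b}$ is a bijection between $\cQ(\ba,\omega)$ and the set of consistent families.
\item[{\bf (b)}] $\cQ(\ba,\omega)$ is compact and convex. It is metrizable if $\sH_\omega$ is separable.
\item[{\bf (c)}] $\cQ(\ba,\omega)\neq\varnothing$ if and only if $\sum_{k,l}\omega(b_k^*F_{kl}(\ba)b_l)\geq0$ for all $b_k\in\gA$ and all matrix polynomials $F$, of any size, that are positive semidefinite on $\bR^n$.
\item[{\bf (d)}] If $\cQ(\ba,\omega)\neq\varnothing$, the following are equivalent.
\begin{itemize}
\item[(i)] There is only one consistent family.
\item[(ii)] All joint POVMs have the same marginals.
\item[(iii)] The operator $\int w^{-2}dQ$ is the same for all joint POVMs $Q$.
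\item[(iv)] For all $b\in\gA$ and $\epsilon>0$ there are $X^\pm\in\cX_0$ such that
\[
w^2X^-\le|\psi_b\rangle\langle\psi_b|\le w^2X^+,\qquad \Omega(X^+-X^-)<\epsilon .
\]
\end{itemize}
\item[{\bf (e)}] If every $\overline{A_j}$ is maximally symmetric, there is at most one consistent family. For $n=1$ a consistent family always exists, and it is unique if and only if $\overline{A_1}$ is maximally symmetric.
\end{itemize}
\end{theorem}

\begin{proof}
(a) Let $Q=V^\dagger\sP V$ be a joint POVM and $B_j=\int z_j\,d\sP$. For $\psi\in\cD_\omega$, (\ref{dec}) says that $V\psi\in D(B_j)$, $V^\dagger B_jV\psi=A_j\psi$ and $\|B_jV\psi\|=\|A_j\psi\|$. Hence $B_jV\psi=VA_j\psi$. Since $\cD_\omega$ is invariant,
\begin{equation}\label{inter}
p(\bB)V\psi=Vp(\bA)\psi\qquad\text{for every polynomial }p .
\end{equation}
So the measures $Q_{\psi_b,\psi_b}$ solve the moment problems. They satisfy (\ref{cons}), and they determine $Q$ by polarization and density.

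Conversely, let $\{\mu_b\}$ be consistent. Fix a Borel set $E$ and put $q(b)=\mu_b(E)$, so that $0\le q(b)\le\|\psi_b\|^2$. By the Jordan--von Neumann argument, the parallelogram identity makes $\beta(b,c)=\frac14[q(b+c)-q(b-c)]$ symmetric and biadditive, with $\beta(b,b)=q(b)$. Since $q(kb+lc)\ge0$ for all integers $k,l$,
\[
\beta(b,c)^2\le q(b)q(c)\le\|\psi_b\|^2\|\psi_c\|^2 .
\]
Thus $\beta$ descends to a continuous biadditive form on $\cD_\omega$, which is therefore real bilinear. As $\beta(ib,ic)=\beta(b,c)$, it is the real part of a Hermitian form. Hence $\mu_b(E)=\langle\psi_b|Q(E)\psi_b\rangle$ for a unique operator $0\le Q(E)\le I$.

The map $Q$ is additive and $Q(\bR^n)=I$. If $E_k\downarrow\varnothing$, then $\langle\psi|Q(E_k)\psi\rangle\to0$ on $\cD_\omega$, hence on $\sH_\omega$ by the uniform bound. So $Q$ is a POVM. The moments of order two give the second identity in (\ref{dec}). Those of order one give the first identity for $\varphi\in\cD_\omega$, by polarization. It extends to all $\varphi$, because in a dilation its right-hand side is $\langle V\varphi|B_jV\psi\rangle$.

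(b), (c) A joint POVM gives the positive extension $X\mapsto\int\tr(X\,dQ)$ of $\Omega$ to $\cX$. Conversely, let $\widetilde\Omega$ be a positive extension. Then $f\mapsto\widetilde\Omega(f|\psi_b\rangle\langle\psi_b|)$ is a positive functional on the continuous functions of polynomial growth, so it is integration against a positive measure $\mu_b$ \cite[Ch.~1]{S17}. These measures form a consistent family. By (a), joint POVMs thus correspond bijectively to positive extensions of $\Omega$.

Every element of $\cX$ is dominated by an element of $\cX_0$. By M.~Riesz's extension theorem, positive extensions exist if and only if $\Omega$ is positive, and their values at $X\in\cX$ then fill the interval
\begin{equation}\label{riesz}
\Big[\ \sup_{\cX_0\ni X^-\le X}\Omega(X^-),\ \inf_{\cX_0\ni X^+\ge X}\Omega(X^+)\ \Big].
\end{equation}
The positive elements of $\cX_0$ are the sums $\sum_{k,l}F_{kl}|\psi_{b_l}\rangle\langle\psi_{b_k}|$ with $F\ge0$. This proves (c).

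By (\ref{riesz}) and Tychonoff's theorem, the positive extensions form a compact convex set for pointwise convergence. Its map onto $\cQ(\ba,\omega)$ is affine and continuous. If $\sH_\omega$ is separable, countably many pairs $(f,\psi)$ separate the points of $\cQ(\ba,\omega)$. This proves (b).

(d) By (\ref{riesz}), (iii) and (iv) are equivalent. Clearly (i) implies (ii) and (iii). Suppose that (ii) or (iii) holds, and let $\mathcal R$ be the set $\{(1+z_j^2)^{-1}\}_{j\le n}$ or $\{w^{-2}\}$, respectively. Then $\int r\,dQ$ is independent of $Q\in\cQ(\ba,\omega)$ for each $r\in\mathcal R$.

Take two joint POVMs $Q_l=V_l^\dagger\sP_lV_l$, $l=1,2$. Put $\sP=\sP_1\oplus\sP_2$ and $V\psi=2^{-1/2}(V_1\psi,V_2\psi)$, so that (\ref{inter}) holds. Let $\mathcal T$ be the set of selfadjoint contractions $T$ that commute with $\sP$ and satisfy $V^\dagger TV=0$. It contains $T_0=I\oplus(-I)$. For $T\in\mathcal T$, the POVM $Q_T=V^\dagger\sP(\cdot)(I+T)V$ satisfies
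\[
\int p\,d(Q_T)_{\psi,\psi}=\langle V\psi|(I+T)Vp(\bA)\psi\rangle=\langle\psi|p(\bA)\psi\rangle\qquad(\psi\in\cD_\omega),
\]
so it is a joint POVM by (a). Comparing $Q_T$ with the POVM obtained for $T=0$, we find $V^\dagger r(\bB)TV=0$ for $r\in\mathcal R$. That is, $r(\bB)\mathcal T\subset\mathcal T$.

By iteration, $V^\dagger(r_1\cdots r_s)(\bB)T_0V=0$ for all $r_1,\dots,r_s\in\mathcal R$. Applying this to $p(\bA)\psi$ and using (\ref{inter}), we get
\[
\int p\,r_1\cdots r_s\;d(Q_1-Q_2)_{\psi,\psi}=0\qquad(\psi\in\cD_\omega).
\]
Those functions $p\,r_1\cdots r_s$ that vanish at infinity span a dense subspace of $C_0(\bR^n)$, by the Stone--Weierstrass theorem. Hence $Q_1=Q_2$.

(e) This follows from (a), (d)(ii) and the second theorem of Naimark.
\end{proof}

\begin{remark}\label{R:comm}
{\bf (1)} Neither identity in (\ref{cons}) can be omitted, even for $\gA=\bC[x]$. Let $\mu\ne\nu$ have the same moments. The family $\mu_{p+iq}=p^2\mu+q^2\nu$, with $p,q$ real polynomials, satisfies only the first identity. The family equal to $|b|^2\nu$ for constant $b$ and to $|b|^2\mu$ otherwise satisfies only the second.

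{\bf (2)} If $\gA=\bC[z_1,\dots,z_n]$ and $a_j=z_j$, then (\ref{inter}) gives $\mu_b=|b|^2\mu_1$. So $Q\mapsto\mu_1$ is an affine homeomorphism of $\cQ(\ba,\omega)$ onto the set of solutions of the classical moment problem for $\omega$, with the weak$^*$ topology.\fin
\end{remark}

\section{The set of joint POVMs of two observables}\label{S:set}

From now on $z=(x,y)$, and $\cP_m$ is the space of real polynomials of degree at most $m$, with $\cP_m=\{0\}$ for $m<0$. A finite set $Y\subset\bR^2$ \textbf{determines} $\cP_m$ if no nonzero element of $\cP_m$ vanishes on it. Every functional on $\cP_m$ is then a signed measure on $Y$. Every nonempty open set contains such a $Y$. For a finite conjugation-invariant set $S\subset\bC^2$, let $I(S)$ be the ideal of real polynomials vanishing on $S$.

\subsection{Imposing one inequality by means of higher moments}

The next proposition allows us to impose one chosen inequality on all solutions of a moment problem, while a given finite-dimensional space of perturbations remains invisible to the moments. Its proof exploits the growth of polynomials on thin unbounded sets, a device familiar from \cite{PoSc}.

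\begin{proposition}\label{P:step}
Let $m>2k\ge0$, let $f\in C_c(\bR^2)$ be real, and let $S\subset\bC^2$ be finite and conjugation-invariant. Let $\phi$ be a real polynomial with $\phi\ge f$ on $S\cap\bR^2$. Let $\lambda_1,\dots,\lambda_l$ be linear functionals on $\bR[x,y]$ that vanish on $I(S)+\cP_m+\phi\cP_k$.

For all $\epsilon,R>0$ there are a polynomial $P\geq f$ on $\bR^2$, an integer $M\ge\max(m+2,\deg P+k)$ and finitely supported signed measures $\tau_1,\dots,\tau_l$ on $\{|z|>R\}\setminus\supp f$ such that, with $\rho=\sum_i|\tau_i|$,
\begin{itemize}
\item[{\bf (a)}] $\lambda_i+\tau_i=0$ on $\cP_M$ for every $i$;
\item[{\bf (b)}] $\|\rho\|_m<\epsilon$ and $\int Pw^k\,d\rho<\epsilon$;
\item[{\bf (c)}] $P\le\phi+\epsilon$ on $S\cap\bR^2$.
\end{itemize}
\end{proposition}

\begin{proof} See Appendix \ref{A:step}. \end{proof}

We fix a sequence $(f_r)_{r\ge1}$ of real functions in $C_c(\bR^2)$, in which every member of some countable uniformly dense set occurs infinitely often.

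The two constructions below proceed in stages $r=1,2,\dots$, with a current degree $m$ that increases at each stage. Each step adds to the current measures finitely supported increments on points not used before, and their $\|\cdot\|_m$-norms can be made arbitrarily small. We always take the total norm at stage $r$ below $2^{-r}$, so that the measures converge in every norm $\|\cdot\|_m$. We also take the increments so small that the strict inequalities obtained at earlier stages persist in the limit.

\subsection{Every metrizable compact convex set occurs}

\begin{theorem}\label{T:univ}
Let $n\ge2$ and let $C$ be a nonempty metrizable compact convex set. There is a state $\omega$ on $\bC[z_1,\dots,z_n]$ such that the set of solutions of its moment problem, and hence $\cQ((z_1,\dots,z_n),\omega)$, is affinely homeomorphic to $C$.
\end{theorem}

\begin{proof}
It suffices to treat $n=2$, since the other variables can be set to zero. Choose nonnegative continuous affine functions $\ell_1,\ell_2,\dots$ that separate the points of $C$. Call an \textbf{$m$-family} a continuous affine map $c\mapsto\mu_c$ from $C$ to the positive measures on a fixed finite set, whose moments up to degree $m$ do not depend on $c$. We start from $\mu_c=\delta_0$ and $m=1$.

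We use the following operation twice. Let $\ell\ge0$ be continuous and affine on $C$. Choose a new point $z_0$, a set $Y\not\ni z_0$ of new points determining $\cP_m$, and a signed measure $\gamma$ on $Y$ that equals $\delta_{z_0}$ on $\cP_m$. For small $t>0$, add to $\mu_c$ the positive measure
\begin{equation}\label{move}
t\big(\ell(c)\,\delta_{z_0}+\|\ell\|_\infty|\gamma|-\ell(c)\,\gamma\big).
\end{equation}
The result is again an $m$-family. Stage $r$ has three steps.

\emph{Step 1.} Apply (\ref{move}) with $\ell=\ell_r$.

\emph{Step 2.} Put $\kappa_r=\max_c\int f_r\,d\mu_c$. Apply (\ref{move}) with $\ell(c)=\kappa_r-\int f_r\,d\mu_c$, choosing $z_0$ and $Y$ outside $\supp f_r$. Let $S$ be the set of all points used so far. Let $\phi$ be a polynomial equal to $1/t$ at $z_0$, to $0$ on $Y$, and to $f_r$ on the rest of $S$. Then $\phi\ge f_r$ on $S$, and the new family satisfies $\int\phi\,d\mu_c=\kappa_r$ for all $c$.

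\emph{Step 3.} Fix $c_0\in C$ and a basis $\lambda_1,\dots,\lambda_l$ of the span of the measures $\mu_c-\mu_{c_0}$. Scale it so that $\mu_c-\mu_{c_0}=\sum_i\beta_i(c)\lambda_i$ with $|\beta_i|\le1$. The $\lambda_i$ vanish on $I(S)+\cP_m+\bR\phi$. Apply Proposition \ref{P:step} with $k=0$ and $f=f_r$, call the polynomial $P_r$, and add to $\mu_c$ the measure $\rho+\sum_i\beta_i(c)\tau_i$. This measure lies between $0$ and $2\rho$, and by (a) we obtain an $M$-family. For small $\epsilon$, (b) and (c) give
\begin{equation}\label{ineqU}
P_r\ge f_r,\qquad \max_c\int P_r\,d\mu_c<\kappa_r+1/r .
\end{equation}
Replace $m$ by $M$.

In the limit we obtain a continuous affine map $c\mapsto\mu_c$ into positive measures that all have the same moments and satisfy (\ref{ineqU}). The map is injective: the point $z_0$ of Step 1 at stage $r$ carries the mass $t\ell_r(c)$, which is never changed afterwards.

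Let $\nu$ be any positive measure with these moments. Let $f$ belong to our dense set, and let $r\to\infty$ through indices with $f_r=f$. Then $\kappa_r\to\max_c\int f\,d\mu_c$, while $\int f\,d\nu\le\int P_r\,d\nu<\kappa_r+1/r$. Hence
\[
\int f\,d\nu\le\max_c\int f\,d\mu_c ,
\]
first for these $f$, and then for all real $f\in C_0(\bR^2)$. The set $\{\mu_c\}_{c\in C}$ is convex and weak$^*$ compact, so it contains $\nu$ by the Hahn--Banach theorem. Dividing by the common total mass and using Remark \ref{R:comm}(2), we conclude.
\end{proof}

\subsection{Uniqueness without maximal symmetry}

\begin{theorem}\label{T:det}
There is a probability measure $\mu$ on $\bR^2$, with all moments, for which the following hold. Here $\omega$ is the state defined by $\mu$ on $\bC[x,y]$.
\begin{itemize}
\item[{\bf (a)}] $q\mu$ is determinate for every polynomial $q\ge0$. In particular, each deformation $\omega_b$ has exactly one joint distribution for $(x,y)$, and there is exactly one joint POVM.
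\item[{\bf (b)}] The polynomials are not dense in $L^p(\mu)$ for any $1<p<\infty$.
\item[{\bf (c)}] For every nonconstant real polynomial $a$, both deficiency indices of $\pi_\omega(a)$ are nonzero, and the one-variable moment problem for $(a,\omega)$ is indeterminate.
\end{itemize}
\end{theorem}

\begin{proof}
Take a countable dense subset $\Delta$ of $\bC^2\setminus\bR^2$. Let $e_1,e_2,\dots$ enumerate the real and imaginary parts of the evaluations at the points of $\Delta$, viewed as functionals on $\bR[x,y]$. At the beginning of stage $r$ we have $m>2r$, a finitely supported positive measure $\mu$, and signed measures $\gamma_j\ll\mu$ for $j<r$, with $\gamma_j=e_j$ on $\cP_m$. We start from $\mu=\delta_0$ and $m=3$.

\emph{Step 1.} Choose $\gamma_r$, on finitely many new points, with $\gamma_r=e_r$ on $\cP_m$. Add a small positive multiple of $|\gamma_r|$ to $\mu$.

\emph{Step 2.} Choose disjoint sets $Y,Y'$ of new points outside $\supp f_r$, each determining $\cP_m$. For $j\le r$, choose signed measures $\sigma_j$ on $Y$ and $\sigma_j'$ on $Y'$ that both equal $f_r\gamma_j$ on $\cP_m$. Put $\sigma=\sum_j(|\sigma_j|+|\sigma'_j|)$. Fix $0<\delta\le1$ with $\delta\|\sigma\|_r<1/r$, and then a small $t>0$ with
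\begin{equation}\label{Lq}
\delta^{1-r}\,t\,\|\sigma\|_0<2^{-r}.
\end{equation}
Let $S$ consist of $\supp\mu$, $Y$, $Y'$, the points of $\Delta$ occurring in $e_1,\dots,e_r$, and their conjugates. Let $\phi$ be a real polynomial equal to $f_r$ on $\supp\mu$, to $1/t$ on $Y$, and to $0$ on the rest of $S$. Now add $t(\sigma_j'-\sigma_j)$ to $\gamma_j$, and add $\delta t\sigma$ to $\mu$.

The functionals $\lambda_j=\gamma_j-e_j$ vanish on $I(S)+\cP_m$. They also vanish on $\phi\cP_r$, because the contribution of $Y$ cancels that of the old $\gamma_j$. Moreover $\phi\ge f_r$ on $S\cap\bR^2$, and $\int(\phi-f_r)w^r\,d\mu\le\delta\|\sigma\|_r<1/r$.

\emph{Step 3.} Apply Proposition \ref{P:step} with $k=r$ and $f=f_r$. Add $\tau_j$ to $\gamma_j$ and $\rho$ to $\mu$, and replace $m$ by $M$. For small $\epsilon$ we obtain a polynomial $P_r$ with
\begin{equation}\label{ineqD}
P_r\ge f_r,\qquad\int(P_r-f_r)\,w^r\,d\mu<2/r .
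\end{equation}

In the limit, (\ref{ineqD}) holds for all $r$, and $\gamma_j=u_j\mu$ equals $e_j$ on all polynomials. Fix $1\le\alpha<\infty$. At a stage $r>\max(\alpha,j)$, we have $u_j=0$ on the points added in Step 1, $|u_j|\le1/\delta$ on those of Step 2, and $|u_j|\le1$ on those of Step 3. By (\ref{Lq}), this stage contributes at most $2^{1-r}$ to $\int|u_j|^\alpha d\mu$. So $u_j\in L^\alpha(\mu)$. Consequently, for each $\zeta\in\Delta$ there is $v_\zeta\in\bigcap_{\alpha<\infty}L^\alpha(\mu)$ such that
\begin{equation}\label{bpe}
\int b\,v_\zeta\,d\mu=b(\zeta)\qquad(b\in\bC[x,y]).
\end{equation}
We normalize $\mu$, which affects only constants.

(a) Let $\nu\geq0$ have the moments of $q\mu$. By (\ref{ineqD}), for large $r$,
\[
\int f_r\,d\nu\le\int P_r\,q\,d\mu\le\int f_r\,q\,d\mu+O(1/r).
\]
Hence $\int f\,d\nu\le\int fq\,d\mu$ for all real $f\in C_0(\bR^2)$, and $\nu=q\mu$.

(b) Choose $\zeta=(\zeta_1,\zeta_2)\in\Delta$ with $\zeta_1\notin\bR$. The function $(x-\zeta_1)v_\zeta$ is nonzero and belongs to every $L^\alpha(\mu)$, $\alpha<\infty$. By (\ref{bpe}) it annihilates all polynomials.

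(c) A nonconstant polynomial is an open map $\bC^2\to\bC$, so $a(\zeta)\notin\bR$ for some $\zeta\in\Delta$. By (\ref{bpe}), evaluation at $\zeta$ is a nonzero bounded functional on $\sH_\omega$. It vanishes on the range of $\pi_\omega(a)-a(\zeta)$, so one deficiency index is nonzero. The two indices are equal, since $\pi_\omega(a)$ commutes with complex conjugation.

Finally, restrict (\ref{bpe}) to polynomials in $a$. This shows that evaluation at the nonreal point $a(\zeta)$ is bounded on the polynomials in $L^2(a_*\mu)$. By M.~Riesz's criterion \cite[Ch.~6]{S17}, a measure on the line with this property is indeterminate.
\end{proof}

\begin{remark}
The range of exponents in (b) is optimal. If a bounded real function $u\neq0$ annihilates the polynomials, then $(1+u/\|u\|_\infty)\mu$ has the same moments as $\mu$. So the polynomials are dense in $L^1$ of every determinate measure.\fin
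\end{remark}

\section{Uniqueness of moment problems without consistency}\label{S:incons}

We now show that for $n\ge2$ the parallelogram identity cannot be deduced from determinacy.

Let $\cV$ be the real space of $3\times3$ Hermitian matrix polynomials in $x,y$, and let $\cV_m$ consist of those of degree at most $m$. Let $\Sigma\subset\cV$ be the closed, nonconvex cone of the $W$ that are positive semidefinite and of rank at most one at every point of $\bR^2$. Put $\Sigma_m=\Sigma\cap\cV_m$ and $N(W)=\int_{[0,1]^2}\tr W\,dz$. A tuple in $\cV$ is \textbf{aligned} if all its real linear combinations have rank at most one everywhere.

\begin{definition}
Fix $k\le m$, real functions $\varphi_1,\dots,\varphi_J\in C_c(\bR^2)$ and a set $Z\subset\bR^2$. Let $\Gamma_m(Z)$ be the closed cone of aligned tuples $(W,W_1,\dots,W_J)\in\cV_m\times\cV_k^J$ such that
\[
W_j\ge0\ \text{ on }\bR^2\ \text{ for all }j,\qquad W+\textstyle\sum_j\varphi_jW_j\ge0\ \text{ on }Z .
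\]
Functionals $L$ on $\cV_m$ and $H_1,\dots,H_J$ on $\cV_k$ are \textbf{admissible} for $\varphi_1,\dots,\varphi_J$ if $L(W)+\sum_jH_j(W_j)$ is strictly positive on $\Gamma_m(\bR^2)$.\fin
\end{definition}

For $J=0$ this says that $L$ is strictly positive on $\Sigma_m$. In general, $H_j$ stands for the values of a future extension of $L$ on the multiples of a polynomial that dominates $\varphi_j$. The first lemma supplies such values, and the second supplies the polynomial.

\begin{lemma}\label{L:sandwich}
Let $L$ be strictly positive on $\Sigma_m$, and let $k\le m$, $f\in C_c(\bR^2)$ real, and $\epsilon>0$. There are finitely many functionals $H_j^\pm$ on $\cV_k$ such that $(L,H_1^+,H_1^-,H_2^+,H_2^-,\dots)$ is admissible for $f,-f,f,-f,\dots$, and
\[
\min_j\,(H_j^++H_j^-)(W)<\epsilon N(W)\qquad(0\ne W\in\Sigma_k).
\]
\end{lemma}

\begin{lemma}\label{L:elim}
Let $m>2k$, let $(L,H_1,\dots,H_J)$ be admissible for $\varphi_1,\dots,\varphi_J$, and let $\epsilon>0$. There are a polynomial $P\ge\varphi_J$, an integer $M\geq\max(m,\deg P+k)$ and a functional $L'$ on $\cV_M$ such that
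\begin{itemize}
\item[{\bf (a)}] $(L',H_1,\dots,H_{J-1})$ is admissible for $\varphi_1,\dots,\varphi_{J-1}$;
\item[{\bf (b)}] $\|L'-L\|<\epsilon$ on $\cV_m$ and $\|L'(P\,\cdot)-H_J\|<\epsilon$ on $\cV_k$, for any prescribed norms.
\end{itemize}
\end{lemma}

Both lemmas are proved in Appendix \ref{A:matrix}.

\begin{theorem}\label{T:incons}
There are a unital $*$-algebra $\gA$, a state $\omega$ with $\sH_\omega$ separable, and commuting Hermitian elements $\ba=(a_1,a_2)$ such that
\begin{itemize}
\item[{\bf (a)}] for every $b\in\gA$, the moment problem for $(\ba,\omega_b)$ has exactly one solution $\mu_b$;
\item[{\bf (b)}] $\cQ(\ba,\omega)=\varnothing$, and the family $\{\mu_b\}$ violates the parallelogram identity.
\end{itemize}
\end{theorem}

\begin{proof}
Choi \cite{Choi} found a positive semidefinite real symmetric $3\times3$ matrix of ternary quadratic forms that is not a sum of terms $\eta\eta^T$, with $\eta$ a real vector of linear forms. Let $W_*\in\cV_2$ be its dehomogenization.

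By unique factorization, every $W\in\Sigma_2$ equals $q\,\xi\xi^\dagger$, where $\xi$ is a polynomial vector, $q\ge0$ is a polynomial, and $\deg q+2\deg\xi\le2$. Such a $q$ is a sum of squares, so $W$ is a sum of terms $\eta\eta^\dagger$ with $\deg\eta\le1$. Taking real parts, we see that $W_*$ is not in the convex hull of $\Sigma_2$. This hull is closed, because $\Sigma_2\cap\{N=1\}$ is compact. Separating, and adding a small multiple of $N$, we get a functional $L$ on $\cV_2$ that is strictly positive on $\Sigma_2$ and has $L(W_*)<0$.

At stage $r=1,2,\dots$ we have a functional $L$ on some $\cV_m$, strictly positive on $\Sigma_m$. By Lemma \ref{L:ext} in the Appendix we can extend it so that $m>2r$. Apply Lemma \ref{L:sandwich} with $k=r$, $f=f_r$ and $\epsilon=1/r$. Then remove the $H_j^\pm$ one at a time by Lemma \ref{L:elim}, with small errors. We obtain polynomials $P_{r,j}^\pm\ge\pm f_r$ and a new $L$ on a larger $\cV_m$, strictly positive on $\Sigma_m$, with
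\begin{equation}\label{ineqI}
\min_jL\big((P_{r,j}^++P_{r,j}^-)W\big)<N(W)/r\qquad(0\neq W\in\Sigma_r).
\end{equation}
By compactness, (\ref{ineqI}) and strict positivity on $\Sigma_m$ are open conditions on $L$, as is $L(W_*)<0$. We take the later errors summable and so small that all these conditions persist. In the limit we obtain $L$ on $\cV$, strictly positive on $\Sigma$, with $L(W_*)<0$, and satisfying (\ref{ineqI}) for every $r$.

Extend $L$ complex linearly. Then $\langle\xi|\eta\rangle=L(\eta\xi^\dagger)$ is a scalar product on $\cD=\bC[x,y]^3$. The operators $a_1,a_2$ of multiplication by $x,y$ are symmetric and commute. Let $\gA$ be the unital $*$-algebra of operators on $\cD$ generated by them and by all $|\xi\rangle\langle\eta|$, with $\xi,\eta\in\cD$. Let $\omega$ be the vector state of a unit vector $\xi_0\in\cD$. Since $\gA\xi_0=\cD$, its GNS domain is $\cD$, which has countable dimension.

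(a) If $\xi=b\xi_0$, then $\omega_b(p(\ba))=L(p\,\xi\xi^\dagger)$. This is nonnegative whenever $p\ge0$ on $\bR^2$, so a solution exists by Haviland's theorem \cite[Ch.~1]{S17}. It is the zero measure if $\xi=0$. If $\xi\neq0$ and $\nu,\nu'$ are solutions, then for large $r$
\[
\int f_r\,d\nu-\int f_r\,d\nu'\le\min_jL\big((P_{r,j}^++P_{r,j}^-)\xi\xi^\dagger\big)<N(\xi\xi^\dagger)/r .
\]
Hence $\nu=\nu'$.

(b) Choose $b_k\in\gA$ that maps $\xi_0$ to the $k$-th standard basis vector. As $W_*$ is symmetric,
\[
\sum_{k,l}\omega\big(b_k^*(W_*)_{kl}(\ba)\,b_l\big)=L(W_*)<0 .
\]
By Theorem \ref{T:main}(a) and (c), there is neither a joint POVM nor a consistent family. Since $\mu_{ib}=\mu_b$ by uniqueness, it is the parallelogram identity that fails.
\end{proof}

\section{Conclusions and open problems}\label{S:concl}

\subsection{Summary}

For any finite number of commuting observables, the two identities (\ref{cons}) characterize the families of measures that come from a joint POVM.

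Concerning \emph{Issue A}, existence is governed by positivity on matrix polynomials. Even unique solvability of all the deformed moment problems cannot replace that condition.

Concerning \emph{Issue B}, uniqueness is decided by the marginals of the joint POVMs. Maximal symmetry of the observables is sufficient for uniqueness, and it is necessary only for $n=1$. Theorems \ref{T:main}(b), \ref{T:univ} and \ref{T:incons} together give the classification: for each $n\geq2$, the sets $\cQ(\ba,\omega)$ with $\sH_\omega$ separable are, up to affine homeomorphism, exactly the metrizable compact convex sets, including the empty set.

\subsection{Open issues}

Our states are obtained by inductive constructions. We do not know whether the same phenomena occur for natural states of quantum field theory. We have not addressed the other issue of \cite[Sec.~6.2]{DM}, that of selecting a preferred POVM. Finally, the proof of Theorem \ref{T:incons} needs two variables, so it does not answer the one-variable question of \cite{CEEZ}.

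\appendix
\section{Appendix}

\subsection{Growth of polynomials on tubes}

A real polynomial of degree $d$ is \textbf{split} if its leading form is a positive multiple of $\prod_{j=1}^d(y-jx)$. For a split polynomial $g$ and integers $1\le s<\deg g$, define the \textbf{tube}
\[
Z(g,s,R)=\{z\in\bR^2\;|\;|z|>R,\ 0\le g(z)\le w(z)^s\}.
\]

\begin{lemma}\label{L:tube}
$Z(g,s,R)$ has nonempty interior. A real polynomial is $O(w^m)$ on it if and only if it belongs to $\sum_{i\ge0}g^i\cP_{m-is}$.
\end{lemma}

\begin{proof}
Let $d=\deg g$, $t\in(0,1)$ and $j\in\{1,\dots,d\}$. As $x\to+\infty$, the function $u\mapsto x^{-d}(g(x,ux)-tx^s)$ converges locally uniformly to a polynomial with a simple zero at $j$. Hence for large $x$ there is $y(x)$ with $g(x,y(x))=tx^s$ and $y(x)/x\to j$. These points are interior to the tube.

The ``if'' part is clear. Let $p\neq0$ be $O(w^m)$ on the tube. The coefficient of $y^d$ in $g$ is a nonzero constant, so division gives $p=\sum_ig^ip_i$ with $\deg_yp_i<d$. Let $m'$ be the maximum of $is+\deg p_i$ over the nonzero $p_i$, and let $\widehat p_i$ be the leading form of $p_i$. Then
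\[
x^{-m'}p(x,y(x))\longrightarrow\sum_{is+\deg p_i=m'}t^i\,\widehat p_i(1,j).
\]
If $m'>m$, this limit is zero for all $t$ and $j$. Then each $\widehat p_i(1,\cdot)$ in the sum has $d$ zeros, although it is nonzero and of degree less than $d$. So $m'\le m$.
\end{proof}

\begin{lemma}\label{L:split}
Let $S\subset\bC^2$ be finite and conjugation-invariant.
\begin{itemize}
\item[{\bf (a)}] Every class modulo $I(S)$ contains split polynomials of arbitrarily large degree.
\item[{\bf (b)}] Let $f\in C_c(\bR^2)$ be real, and let $G$ be a real polynomial with $G>f$ on $S\cap\bR^2$ and outside a compact set. There are split $h\in I(S)$ of arbitrarily large degree with $G+h^2\ge f$ on $\bR^2$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Some $\cP_{d_0}$ maps onto $\bR[x,y]/I(S)$. For $d>d_0$, subtract an element of $\cP_{d_0}$ from $\prod_{j=1}^d(y-jx)$ to get a split $\chi_d\in I(S)$. Add $\chi_d$ to a representative of smaller degree.

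(b) The set $K=\{G\le f\}$ is compact and disjoint from $S$. The sum $h_0$ of the squares of a finite set of generators of $I(S)$ is positive on $K$. For $d>\max(d_0,\deg h_0)$ and small $\delta>0$, the polynomial $h_0+\delta\chi_d$ is split and positive on $K$. Take for $h$ a large multiple of it.
\end{proof}

\begin{lemma}\label{L:escape}
Let $Z\subset\bR^2$, and let $\lambda$ be a functional on $\cP_M$ that vanishes on every element which is $O(w^m)$ on $Z$. Then $\lambda$ is represented by finitely supported signed measures $\tau$ on $Z$ with $\|\tau\|_m$ arbitrarily small.
\end{lemma}

\begin{proof}
Let $K$ be the set of functionals on $\cP_M$ represented by such measures with $\|\tau\|_m\le\epsilon$. It is convex and symmetric. Its polar consists of the $p$ with $|p|\le w^m/\epsilon$ on $Z$, and $\lambda$ vanishes on these. By the bipolar theorem $2\lambda\in\overline K$. The space is finite-dimensional and $0$ is in the relative interior of $K$, so $\lambda\in K$.
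\end{proof}

\subsection{Proof of Proposition \ref{P:step}}\label{A:step}

Enlarge $R$ so that $\supp f$ and $S\cap\bR^2$ lie in the disc of radius $R$. Choose a split $g\equiv\phi$ modulo $I(S)$ with $\deg g>m$. Fix $e$ with $2e>\deg g$, and put $m_1=2e+k$.

Since $m>2k$, Lemma \ref{L:tube} shows that the polynomials which are $O(w^m)$ on $Z(g,m-k,R)$ form the space $\cP_m+g\cP_k$. The $\lambda_i$ vanish on it. Lemma \ref{L:escape} gives measures $\tau_i'$ on this tube such that $\lambda_i+\tau_i'=0$ on $\cP_{m_1}$ and $\rho'=\sum_i|\tau_i'|$ satisfies $\|\rho'\|_m<\epsilon/4$. On the tube $0\le gw^k\le w^m$. So for small $\delta>0$ the polynomial $G=g+\delta w^{2e}$ satisfies
\[
\int Gw^k\,d\rho'<\epsilon/2,\qquad G\le\phi+\epsilon\ \text{ on }S\cap\bR^2 .
\]

Put $S'=S\cup\supp\rho'$. We have $G>f$ on $S'\cap\bR^2$ and outside a compact set. Lemma \ref{L:split}(b) gives a split $h\in I(S')$ of degree greater than $1$ with $P:=G+h^2\ge f$. Since $P=G$ on $S'$, (c) holds.

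Choose $M\ge\max(m_1,m+2,\deg P+k)$. The polynomials which are $O(w^{m_1})$ on $Z(h,1,R)$ lie in $\cP_{m_1}+I(S')$, where the functionals $\lambda_i+\tau'_i$ vanish. Lemma \ref{L:escape} gives measures $\tau_i''$ on this second tube, with $\|\tau_i''\|_{m_1}$ arbitrarily small, such that $\lambda_i+\tau_i'+\tau_i''=0$ on $\cP_M$. On the second tube $h^2\le w^2$, so $Pw^k=O(w^{m_1})$ there. On both tubes $P\geq f=0$. Hence $\tau_i=\tau_i'+\tau_i''$ satisfy (a) and (b) when the $\tau_i''$ are small enough.\qed

\subsection{Proof of the lemmas on matrix polynomials}\label{A:matrix}

Let $\Gamma$ be a closed, possibly nonconvex, cone in a finite-dimensional space. A subspace $\cE$ is \textbf{hereditary} for $\Gamma$ if, whenever a sum of elements of $\Gamma$ belongs to $\cE$, every summand does. For example, $\cV_m$ is hereditary for $\Sigma_M$ when $m\le M$.

\begin{lemma}\label{L:ext}
Suppose that some functional is strictly positive on $\Gamma$ and that $\cE$ is hereditary. Every functional $L$ on $\cE$ that is strictly positive on $\Gamma\cap\cE$ has an extension that is strictly positive on $\Gamma$.
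\end{lemma}

\begin{proof}
Let $K$ be the convex hull of a compact base of $\Gamma$. If $\Gamma\cap\cE\ne\{0\}$, heredity shows that $K$ is disjoint from $\ker L\subset\cE$. Some functional then vanishes on $\ker L$ and is positive on $K$, and a positive multiple of it extends $L$. Otherwise $K$ is disjoint from $\cE$. In that case add to any extension of $L$ a large multiple of a functional that vanishes on $\cE$ and is positive on $K$.
\end{proof}

\noindent\textbf{Proof of Lemma \ref{L:sandwich}.}
The set $B=\Sigma_m\cap\{N=1\}$ is compact. Put $\eta=\epsilon/5$ and $c=\|f\|_\infty$, and choose $0<\delta<1$ with $c\,\delta\max_BL<\eta$.

Define $\Pi(W)=W/\tr W$ for $0\neq W\in\Sigma_m$. This is an element of $L^1([0,1]^2;M_3(\bC))$ whose values are rank-one projections. By dominated convergence $\Pi$ is continuous, so $T=\Pi(B)$ is a compact metric space. Put $B_t=B\cap\Pi^{-1}(t)$.

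\emph{Step 1: approximate representing measures.} Call \textbf{atomic} a functional of the form $W\mapsto\sum_iv_i^\dagger W(z_i)v_i$, with a finite sum. It acts on all matrix functions. Let $\cV_m^+$ be the cone of positive semidefinite elements of $\cV_m$. The atomic functionals form a convex cone whose closure is the dual of $\cV_m^+$. Hence every functional that is strictly positive on $\cV_m^+$ is atomic.

For $t\in T$, the subspace $\{W\in\cV_m\,|\,W=(\tr W)\,t\text{ a.e.\ on }[0,1]^2\}$ is hereditary for $\cV_m^+$. It meets $\cV_m^+$ in the cone over $B_t$. By Lemma \ref{L:ext}, some atomic functional equals $(1-\delta/2)L$ on $B_t$. It lies strictly between $(1-\delta)L$ and $L$ on $B_{t'}$ for all $t'$ near $t$, because the subset of $B$ where this fails is compact and its image misses $t$. A finite partition of unity on $T$ now gives atomic functionals $\Lambda_t$ with
\begin{equation}\label{approx}
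(1-\delta)L<\Lambda_t<L\quad\text{on }B_t\qquad(t\in T),
\end{equation}
and such that $u(W)=\Lambda_{\Pi(W)}(fW)$ is continuous on $B$.

\emph{Step 2: linear bounds for $u$.} The linear functional $K_t(W)=\int_{[0,1]^2}\tr(W(I-t))\,dz$ is nonnegative on $B$ and vanishes there exactly on $B_t$. Put
\[
H_t^\pm(W)=\pm\Lambda_t(fW)+2\eta N(W)+c_tK_t(W),\qquad c_t>0 .
\]
On $B_t$ this equals $\pm u+2\eta$. By compactness, $H_t^\pm\ge\pm u+\eta$ on all of $B$ if $c_t$ is large. On $B_t$ we also have $H_t^++H_t^-=4\eta$. So finitely many of the open sets $\{H_t^++H_t^-<5\eta\}$ cover $B$. Let the $H_j^\pm$ be the restrictions to $\cV_k$ of the corresponding functionals. The required inequality holds.

\emph{Step 3: admissibility.} Let $(W,W_1^+,W_1^-,\dots)$ be a nonzero element of $\Gamma_m(\bR^2)$, and put $U=\sum_j(W_j^++W_j^-)$. If $U=0$, then $0\neq W\in\Sigma_m$ and $L(W)>0$.

Otherwise, $W+cU$ and the $W_j^\pm$ are positive semidefinite and their sum has rank at most one. Hence they all lie in the cone over a single $B_t$. By (\ref{approx}) we have $(L-\Lambda_t)(W+cU)\ge0$, so $L(W)\ge\Lambda_t(W)-c\,\delta L(U)$. By Step 2,
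\[
L(W)+\sum_{j,\pm}H_j^\pm(W_j^\pm)\ \ge\ \Lambda_t\Big(W+f\sum_j(W_j^+-W_j^-)\Big)+\eta N(U)-c\,\delta L(U).
\]
The first term on the right is nonnegative. The rest is positive by the choice of $\delta$.\qed

\medskip
\noindent\textbf{Proof of Lemma \ref{L:elim}.}
Write $\bW=(W_1,\dots,W_{J-1})$, $H(\bW)=\sum_{j<J}H_j(W_j)$ and $\varphi\cdot\bW=\sum_{j<J}\varphi_jW_j$. In this proof the cones $\Gamma$ refer to $\varphi_1,\dots,\varphi_{J-1}$. Let the disc of radius $R$ contain the supports of $\varphi_1,\dots,\varphi_J$.

Suppose that $Z$ is the union of a finite set and a tube lying outside this disc. On the tube, the first entry $W$ of an element of $\Gamma_{m'}(Z)$ is positive semidefinite. This has two consequences. First, $\sum_{z\in Y}\tr(W+\sum_{j<J}W_j)(z)$ is strictly positive on $\Gamma_{m'}(Z)$, if $Y$ lies in the tube and determines $\cP_{m'}$. Second, a condition $W=O(w^l)$ on the tube defines a hereditary subspace. So Lemma \ref{L:ext} applies to such subspaces, and Lemma \ref{L:tube} describes them entry by entry.

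\emph{Step 1: reduction to finitely many points.} Choose a countable dense subset of $\{(z,u)\,|\,u>\varphi_J(z)\}\subset\bR^3$ whose points have distinct projections $z$. If
\begin{equation}\label{finite}
W(z)+(\varphi\cdot\bW)(z)+u\,W_J(z)\ge0
\end{equation}
holds on this set, then $W_J\ge0$ and $W+\varphi\cdot\bW+\varphi_JW_J\geq0$ everywhere. Consider the compact set of aligned tuples $(W,\bW,W_J)$ of norm one with $\bW\ge0$ and $L(W)+H(\bW)+H_J(W_J)\le0$. By admissibility, each of them violates (\ref{finite}) at some point of the dense set, and this is an open condition.

Hence there are a finite set $S\subset\bR^2$ and numbers $u_z>\varphi_J(z)$, $z\in S$, with the following property. We have $L(W)+H(\bW)+H_J(W_J)>0$ for every nonzero aligned tuple with $\bW\geq0$ that satisfies (\ref{finite}) at the points $(z,u_z)$.

\emph{Step 2: replacing $u$ by a polynomial.} Choose a split $g$ with $\deg g>2m$ and $g(z)=u_z$ on $S$. Fix $e$ with $2e>\deg g$, and put $m_1=2e+k$ and $Z=S\cup Z(g,m-k,R)$. The elements of $\cV_{m_1}$ that are $O(w^m)$ on the tube form the space $\cV_m\oplus g\cV_k$. On it define
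\[
L_1(W+gW_J)=L(W)+H_J(W_J).
\]

Let $(W+gW_J,\bW)$ be a nonzero element of $\Gamma_{m_1}(Z)$, and let $U$ be a real combination of the entries of $\bW$. Each $2\times2$ minor of $W+U+gW_J$ vanishes. It has the form $q_0+gq_1+g^2q_2$ with $\deg q_i\le2m<\deg g$, so $q_0=q_1=q_2=0$. Thus $W+U+uW_J$ has rank at most one for all real $u$. By scaling and continuity, $(W,\bW,W_J)$ is aligned. Step 1 now gives $L_1(W+gW_J)+H(\bW)>0$.

By Lemma \ref{L:ext}, $L_1$ extends to $\cV_{m_1}$ so that $L_1+H$ is strictly positive on $\Gamma_{m_1}(Z)$. By compactness, as in Step 1, it is strictly positive on $\Gamma_{m_1}(S_1)$ for some finite $S_1\subset Z$.

\emph{Step 3: making the inequality global.} For $\delta>0$, the polynomial $G=g+\delta w^{2e}$ exceeds $\varphi_J$ on $S_1$ and outside a compact set. By Lemma \ref{L:split}(b) there is a split $h\in I(S_1)$ with $\deg h>2m_1$ and $P:=G+h^2\ge\varphi_J$.

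Put $Z'=S_1\cup Z(h,1,R)$ and $\cE=\bigoplus_{i}h^i\cV_{m_1-i}$, and choose $M$ with $\cE\subset\cV_M$. Then $\cE$ consists of the elements of $\cV_M$ that are $O(w^{m_1})$ on the new tube. Let $W^{(0)}\in\cV_{m_1}$ be the component with $i=0$ of $W\in\cE$. Choose a set $Y$ in the new tube that determines $\cP_M$. For $\eta>0$ define
\[
L'(W)=L_1(W^{(0)})+\eta\sum_{z\in Y}\tr W(z)\qquad(W\in\cE).
\]

Let $(W,\bW)$ be a nonzero element of $\Gamma_M(Z')$ with $W\in\cE$. The $2\times2$ minors of real combinations of $W^{(0)}$ and $\bW$ are divisible by $h$ and have degree at most $2m_1$, so they vanish. Also $W^{(0)}=W$ on $S_1$. Hence $(W^{(0)},\bW)\in\Gamma_{m_1}(S_1)$. Thus $L_1(W^{(0)})+H(\bW)\ge0$, with strict inequality if $\bW\neq0$. The term containing $\eta$ is nonnegative, and it is positive if $W\ne0$. So $L'(W)+H(\bW)>0$.

By Lemma \ref{L:ext}, $L'$ extends to $\cV_M$ with $L'+H$ strictly positive on $\Gamma_M(Z')\supset\Gamma_M(\bR^2)$. This is (a).

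Finally, $L'=L+O(\eta)$ on $\cV_m$. For $W\in\cV_k$ we have $PW\in\cE$ and $(PW)^{(0)}=GW$, so
\[
L'(PW)=H_J(W)+\delta L_1(w^{2e}W)+O(\eta).
\]
The functional $L_1$ does not depend on $\delta$. Choosing first $\delta$ and then $\eta$ small gives (b).\qed

\begin{thebibliography}{99}
\bibitem{Ber} S.~K. Berberian, \emph{Notes on Spectral Theory}, Van Nostrand, 1966.
\bibitem{BT} C. Berg, M. Thill, Rotation invariant moment problems, Acta Math. 167 (1991), 207--227.
\bibitem{Bis} T.~M. Bisgaard, Positive definite operator sequences, Proc. Amer. Math. Soc. 121 (1994), 1185--1191.
\bibitem{Choi} M.-D. Choi, Positive semidefinite biquadratic forms, Linear Algebra Appl. 12 (1975), 95--100.
\bibitem{CEEZ} R.~E. Curto, A. Ech-charyfy, H. El Azhar, E.~H. Zerouali, The local operator moment problem on $\bR$, arXiv:2605.04392.
\bibitem{DM} N. Drago, V. Moretti, The notion of observable and the moment problem for $*$-algebras and their GNS representations, Lett. Math. Phys. 110 (2020), 1711--1758.
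\bibitem{KP} D.~P. Kimsey, M. Putinar, Moment indeterminateness: the Marcel Riesz variational principle, arXiv:2307.16018.
\bibitem{Pet} L.~C. Petersen, On the relation between the multidimensional moment problem and the one-dimensional moment problem, Math. Scand. 51 (1982), 361--366.
\bibitem{Pow} R.~T. Powers, Selfadjoint algebras of unbounded operators II, Trans. Amer. Math. Soc. 187 (1974), 261--293.
\bibitem{PoSc} V. Powers, C. Scheiderer, The moment problem for non-compact semialgebraic sets, Adv. Geom. 1 (2001), 71--88.
\bibitem{PS} M. Putinar, K. Schm\"udgen, Multivariate determinateness, arXiv:0810.0840.
\bibitem{PV} M. Putinar, F.-H. Vasilescu, Solving moment problems by dimensional extension, Ann. of Math. 149 (1999), 1087--1107.
\bibitem{S87} K. Schm\"udgen, On a generalization of the classical moment problem, J. Math. Anal. Appl. 125 (1987), 461--470.
\bibitem{S91} K. Schm\"udgen, On determinacy notions for the two dimensional moment problem, Ark. Mat. 29 (1991), 277--284.
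\bibitem{S17} K. Schm\"udgen, \emph{The Moment Problem}, Springer, 2017.
\bibitem{Sz} F.~H. Szafraniec, Moments from their very truncations, arXiv:0706.4305.
\end{thebibliography}

\end{document}
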